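\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Holomorphic maps from partially ordered configuration spaces]{Holomorphic maps from partially ordered configuration spaces of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

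\begin{abstract}
Let $H$ be a group of permutations of $n\ge 3$ letters. We prove that if every orbit of $H$ has at least five elements, then for all $m$, every holomorphic map $\operatorname{PConf}_n(\mathbb C)/H\to\operatorname{Conf}_m(\mathbb C)$ is constant or forgetful up to affine transformations. We also show that this fails for every other $H$. For $H=S_n$, the classification is due to Chen--Salter when $m\le 2n$ and to De Pool--Huxford--Minahan--Schillewaert in general. Our theorem determines exactly how much symmetry it requires; for instance, invariance under one $n$-cycle suffices when $n\ge5$. The proof studies the rates at which points of the target configuration collide.
\end{abstract}

\maketitle

\section{Introduction}

The space $\PConf_n(\C)$ of ordered $n$-tuples of distinct complex numbers is an $S_n$-cover of the space $\Conf_n(\C)$ of $n$-element subsets of $\C$. The intermediate covers are the quotients by subgroups $H\le S_n$, which include the spaces of colored and of cyclically ordered configurations. This paper concerns holomorphic maps
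\[
h:\PConf_n(\C)/H\to\Conf_m(\C).
\]

Some such maps always exist. Let $\Aff$ be the group of affine transformations of $\C$. We call $h$ \emph{isotrivial} if its image lies in one $\Aff$-orbit. For an $H$-invariant set $I$ of indices there is the \emph{forgetful map} $x\mapsto\{x_i: i\in I\}$. Finally, a map $h$ and a holomorphic map $A:\PConf_n(\C)/H\to\Aff$ give the \emph{affine twist} $x\mapsto A(x)(h(x))$. The isotrivial maps are the affine twists of constant maps and of the root maps of Chen--Salter; the argument for this in \cite[Section 3.3]{CS} applies to every $H$.

Our results determine precisely when there are no other maps.

\begin{itemize}
\item \textbf{Theorem \ref{main}}: \emph{If every orbit of $H$ has at least five elements, then for all $m$, every holomorphic map $\PConf_n(\C)/H\to\Conf_m(\C)$ is isotrivial or an affine twist of a forgetful map.}
\item \textbf{Theorem \ref{sharp}}: \emph{If $n\ge3$ and $H$ has an orbit with at most four elements, then for some $m$ there is a holomorphic map of neither kind.}
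\end{itemize}

For example, let $n\ge5$ and let $H$ be transitive. Then every non-isotrivial map has $m=n$ and is an affine twist of the covering map. This applies to the space of cyclically ordered configurations, which covers $\Conf_n(\C)$ with degree $(n-1)!$.

\para{The holomorphic landscape}
The table records when every map is isotrivial or a twisted forgetful map.
\[
\begin{array}{|c|c|c|}\hline
H & m & \\ \hline
S_n,\ n\ge5 & m=n & \mbox{Lin \cite[Theorem 1.4]{Lin}}\\
S_n,\ n\ge5 & m\le 2n & \mbox{Chen--Salter \cite[Theorem 3.1]{CS}}\\
S_n,\ n\ge5 & \mbox{all} & \mbox{De Pool et al.\ \cite[Theorem A]{DHMS}}\\ \hline
\mbox{all orbits of size}\ge5 & \mbox{all} & \mbox{Theorem \ref{main}}\\ \hline
\mbox{an orbit of size}\le4,\ n\ge3 & \mbox{some} & \mbox{False: Theorem \ref{sharp}}\\ \hline
\end{array}
\]
We do not classify the additional maps in the last row. The following question proposes a description of most of them.

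\begin{qu}
Let $h:\PConf_n(\C)\to\Conf_m(\C)$ be holomorphic, with image of dimension at least two in $\Conf_m(\C)/\Aff$. Is there, for each $x$, a nonconstant rational function sending both $h(x)\cup\{\infty\}$ and its own critical points into $\{x_1,\dots,x_n,\infty\}$?
\end{qu}

\para{Prior results}
Chen--Salter deduce their theorem from the classification of homomorphisms between braid groups by Chen--Kordek--Margalit \cite{CKM}. De Pool--Huxford--Minahan--Schillewaert \cite{DHMS} remove the bound on $m$ by classifying the irreducible homomorphisms. These arguments work with half-twists and the relations among them. For a group such as $H=\Z/n$, the fundamental group of $\PConf_n(\C)/H$ contains no half-twists. Our proof uses neither classification, and in particular it gives another proof of \cite[Theorem A]{DHMS}, though not of the group-theoretic theorem there.

Maps whose source and target are both ordered are classified in \cite[Section 4]{CS}. There the target points are single-valued functions, whereas here they may have arbitrary monodromy. Huxford--Schillewaert \cite{HS} treat $H=S_n$ with $m,n\in\{3,4\}$.

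\para{Proof strategy}
When two of the $x_i$ come together, the points of $h(x)$ gather into \emph{clusters}. We study the largest of these. (Extremal reducing curves play a comparable role in \cite{DHMS}.) A largest cluster cannot absorb another point when other variables collide. Together with the hypothesis on orbits, this forces it to be unique. Counting zeros then shows that it shrinks at least as fast as the distance between the colliding variables. The Milnor--Wood inequality and the Schwarz lemma give bounds in the opposite direction, and the case of equality shows that the cluster has two points. The differences of the points of $h(x)$ can then be written down explicitly.

\section{Background}

\subsection{Three results on holomorphic families}
We regard $\Conf_r(\C)/\Aff$, for $r\ge3$, as the moduli orbifold of spheres with $r+1$ punctures, one of them distinguished. The first result is \cite[Theorem 5.7]{DW}.

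\begin{thm}[Daskalopoulos--Wentworth]\label{DW}
The monodromy group of a nonconstant holomorphic map from a Riemann surface of finite type to $\Conf_r(\C)/\Aff$ contains two pseudo-Anosov elements with distinct fixed sets in the space of projective measured foliations.
\end{thm}

Such a group contains a nonabelian free group and has finite centralizer in the mapping class group \cite{Iv}. The second result is a form of the Milnor--Wood inequality.

\begin{lem}\label{MW}
Let $C$ be a Riemann surface of finite type with $\chi(C)<0$. Let $w_1,\dots,w_r$ be holomorphic functions on $C$, meromorphic at the punctures, such that $0,w_1,\dots,w_r$ are distinct at every point of $C$. Then, summing over the punctures,
\[
\sum_p\max_i(-\ord_p w_i)\le-\chi(C).
\]
\end{lem}

\begin{proof}
The fractional Dehn twist coefficient is a homogeneous quasimorphism on the braid group with defect at most one. It is $1$ on the full twist and $0$ on any braid fixing an essential arc with endpoints on the boundary \cite{Mal}, \cite[Section 4]{IK}. Put $k_p=\min_i\ord_pw_i$. The monodromy of $(0,w_1,\dots,w_r)$ around $p$ is the product of $k_p$ full twists and a braid supported in small disks around at least two distinct limit points. Its coefficient is therefore $k_p$. Cut $C$ into $-\chi(C)$ pairs of pants. The coefficients of the three oriented boundary loops of each have sum at least $-1$. On adding these inequalities, the interior curves cancel.
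\end{proof}

The third is a boundary form of the Schwarz lemma.

\begin{lem}\label{schwarz}
Let $u$ be an algebraic function, unbranched over $\C-\{0,1\}$ and omitting the values $0,1,\infty$ there. Suppose that for some branch along the interval $(0,1)$, the function $u$ vanishes to order at least one at $0$, and $1-u$ vanishes to order at least one at $1$. Then $u$ is the identity.
\end{lem}

\begin{proof}
Let $\lambda:\HH\to\C-\{0,1\}$ be the modular function, with $\lambda(i\infty)=0$ and $\lambda(0)=1$. Let $k\ge1$ be the order of $u$ at $0$. Lift $u$ to $f:\HH\to\HH$ with $\im f(iy)\sim ky$ as $y\to\infty$. Julia's lemma gives $\im f(\tau)\ge k\im\tau$, with equality at a point only if $f(\tau)-k\tau$ is a real constant. Thus $f(i)$ lies in the Ford horoball $\{\im\tau\ge1\}$. The same argument at the other end of the imaginary axis puts $f(i)$ in the closed Ford horoball at a cusp $p$ lying over $1$. Distinct Ford horoballs have disjoint interiors. So $k=1$, $p$ is an integer, and $f(\tau)=\tau+p$. As $p$ lies over $1$, it is even, and $\lambda\circ f=\lambda$.
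\end{proof}

\subsection{Normalization}\label{normalization}
Let $m\ge3$ and let $h:\PConf_n(\C)\to\Conf_m(\C)$ be holomorphic. On the universal cover, the points of $h(x)$ are holomorphic functions $y_a$, indexed by a set $Y$ of size $m$. The pure braid group $G=\PB_n$ acts on $Y$, with $y_{ga}(gx)=y_a(x)$. The \emph{ratios} $(y_a-y_b)/(y_a-y_e)$ map a finite cover of $\PConf_n(\C)$ to $\C-\{0,1\}$. They are algebraic by Borel's extension theorem \cite{Bo}, and constant along $\Aff$-orbits by Picard's theorem.

A nowhere zero holomorphic function on $\PConf_n(\C)$ is an exponential times a monomial in the $x_i-x_j$. After an affine twist we may therefore assume that $\sum y_a=0$ and that the discriminant $\prod_{a\ne b}(y_a-y_b)$ is such a monomial. The $y_a$ are then algebraic. Let $r_{ij}\in\Q$ be the least order of a branch of some $y_a-y_b$ along $x_i=x_j$, and put
\[
z_a=y_a\prod_{i<j}(x_i-x_j)^{-r_{ij}}.
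\]
The $z_a$ are bounded near the general point of each hyperplane $x_i=x_j$, so they are integral over $\C[x_1,\dots,x_n]$. They are translation invariant and homogeneous of a common rational degree $\omega\ge0$. There is a character $\theta:G\to\C^*$ of finite order with
\begin{equation}\label{character}
z_{ga}(gx)=\theta(g)z_a(x).
\end{equation}

Up to relabeling and a common constant factor, the $z_a$ depend only on the map $x\mapsto\Aff\cdot h(x)$. Indeed, two maps giving the same orbits have the same ratios after a relabeling, because one of the finitely many relabelings works on an open set. Their normalizations then differ by a common factor. A power of this factor is a monomial in the $x_i-x_j$ of order zero along every hyperplane, hence a constant.

\subsection{Disks and collision orders}
We view $G$ as the pure mapping class group of the plane with $n$ marked points, with compact supports \cite{FM}. A \emph{disk} is an isotopy class of closed disks having at least one marked point inside and none on the boundary. A \emph{pair disk} contains exactly two marked points. Disks are \emph{compatible} if they are nested or disjoint. Write $T_L$ for the Dehn twist about $\partial L$, write $G_L$ for the subgroup supported in $L$, and write $N_l$ for the normal subgroup obtained by pushing $x_l$.

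Let $L_1,\dots,L_r$ be distinct compatible disks, each with at least two marked points. Rescale $L_i$ by a small complex factor $\epsilon_i$. The $\epsilon_i$ are normal coordinates along a stratum of a normal crossings compactification of $\PConf_n(\C)$, and $T_{L_i}$ is the loop around $\epsilon_i=0$. The function $z_a-z_b$ is algebraic, and is unbranched and nonzero off the boundary. Hence along this stratum
\begin{equation}\label{monomial}
z_a-z_b=\epsilon_1^{v_{L_1}(a,b)}\cdots\epsilon_r^{v_{L_r}(a,b)}\cdot(\text{unit}),
\end{equation}
where the unit is holomorphic in suitable roots of the $\epsilon_i$. The rational exponent $v_L(a,b)$ is $1/N$ times the winding number of $z_a-z_b$ along $T_L^N$, for sufficiently divisible $N$. So it does not depend on the other disks, and $v_{gL}(ga,gb)=v_L(a,b)$. We set $v_L=0$ if $L$ has one marked point. If $L$ contains all marked points, then $v_L=\omega$.

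\begin{lem}\label{ultra}
Let $a,b,e\in Y$ be distinct, with $v_L(b,e)>v_L(a,b)$. For every disk $L'$ compatible with $L$, including $L$ itself,
\[
v_{L'}(b,e)\ge v_{L'}(a,b)=v_{L'}(a,e).
\]
\end{lem}

\begin{proof}
Substitute \eqref{monomial} in $(z_a-z_b)+(z_b-z_e)+(z_e-z_a)=0$, and divide by the greatest common divisor of the three monomials. A variable dividing two of them divides the third, so they are now pairwise coprime. If two were nontrivial, setting their variables to zero would give a contradiction. So at most one is nontrivial, and by hypothesis it is that of $z_b-z_e$.
\end{proof}

Suppose that disjoint disks $B_1,\dots,B_r\subset L$, called \emph{blocks}, contain all marked points of $L$. The \emph{block group} consists of the elements of $G$ supported in $L-\bigcup B_i$. We write $B_iB_j$ for any disk in $L$ that contains these two blocks and is disjoint from the others. A block with one marked point is denoted by its index. For a nonempty set $P$ of pairs of distinct elements of $Y$, we write $\bar v$ for the average of $v$ over $P$.

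\begin{lem}\label{average}
If $P$ is invariant under the block group, then
\[
\bar v_L=\sum_i\bar v_{B_i}+\sum_{i<j}\big(\bar v_{B_iB_j}-\bar v_{B_i}-\bar v_{B_j}\big).
\]
\end{lem}

\begin{proof}
The block group multiplies $\prod_{(a,b)\in P}(z_a-z_b)$ by roots of unity. The winding number of this product is thus a homomorphism to $\Q$, taking $T_M$ to $|P|\bar v_M$. The formula is the image of the generalized lantern relation.
\end{proof}

By the choice of $r_{ij}$, the minimum of $v_c$ is zero for every pair disk $c$. Apply Lemma \ref{average} to one-point blocks and to the $G_L$-orbit of $(a,b)$, on which $v_L$ is constant. We find that $v_L\ge0$ for every $L$, and that
\begin{equation}\label{detect}
v_L(a,b)>0\iff v_c(a,b)>0\text{ for some pair disk }c\subset L.
\end{equation}
By Lemma \ref{ultra}, the relation ``$a=b$ or $v_L(a,b)>0$'' is an equivalence relation. Its classes are the \emph{$L$-clusters}. The \emph{depth} of an $L$-cluster with at least two elements is the minimum of $v_L$ on it. If $L\subset M$, then every $L$-cluster lies in an $M$-cluster, by \eqref{detect}.

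To \emph{collapse} a disk is to let its parameter $\epsilon$ tend to zero. When $L$ is collapsed, the $z_a$ have finite limits, and two limits agree exactly when the indices lie in the same $L$-cluster. We write $z_q$ for the limit on a cluster $q$. Since the $z_a$ are integral, these limits do not depend on the configuration inside $L$. So \eqref{character} gives
\begin{equation}\label{rotation}
z_{gq}=\theta(g)z_q\qquad(g\in G_L).
\end{equation}

\section{Rigidity when all orbits are large: Theorem \ref{main}}

We prove the classification under a slightly weaker symmetry hypothesis than the one in the introduction.

\begin{thm}\label{main}
Suppose that every orbit of $H\le S_n$ has at least five elements. Let $h:\PConf_n(\C)\to\Conf_m(\C)$ be holomorphic, and suppose that $h(\sigma x)\in\Aff\cdot h(x)$ for all $x$ and all $\sigma\in H$. Then either $h$ is isotrivial, or
\[
h(x)=A(x)\big(\{x_i:i\in I\}\big)
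\]
for an $H$-invariant set $I$ and a holomorphic map $A:\PConf_n(\C)\to\Aff$. In the second case, if $h$ is $H$-invariant then so is $A$.
\end{thm}

We may assume $m\ge3$. Let $s$ be the largest size of a cluster of a pair disk; note that $s<m$. If $s=1$, then $\omega=0$ by \eqref{detect}. The $z_a$ are then integral and homogeneous of degree zero, hence constant, and $h$ is isotrivial. From now on we assume $s\ge2$, so that $\omega>0$.

By Section \ref{normalization}, a braid whose permutation lies in $H$ preserves the collection of functions $v_L$, up to a relabeling of $Y$. We refer to this as \emph{symmetry}. We also use the change of coordinates principle \cite{FM} to name disks by the indices they contain. In particular, $M_l$ denotes a disk that contains all marked points but $x_l$, and that contains the other disks under discussion. Unless stated otherwise, block groups are taken in the disk of all marked points, and every unmentioned marked point is a block.

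\subsection{Large clusters}
Call a cluster of any disk \emph{large} if it has at least $s$ elements.

\begin{lem}\label{size}
Let $q$ be a large $B$-cluster, let $b\in q$, and let $a\notin q$.
\begin{enumerate}
\item If $L$ is disjoint from $B$, then $v_L(a,b)=0$.
\item Let $L\supset B$, and let $Q$ be the $L$-cluster containing $q$. The depth of $Q$ is the minimum of $v_L$ on $q$. If $a\in Q$, then $v_L(a,b)$ equals this depth.
\end{enumerate}
\end{lem}

\begin{proof}
For $e\in q-\{b\}$ we have $v_B(b,e)>0=v_B(a,b)$, so Lemma \ref{ultra} applies to every disk compatible with $B$.

If (1) fails, then $v_c(a,b)>0$ for a pair disk $c\subset L$. Then $v_c(b,e)>0$ for all $e\in q-\{b\}$. So one $c$-cluster contains $q\cup\{a\}$, contrary to the definition of $s$.

For (2), let $K$ be the minimum of $v_L$ on $q$, and let $a\in Q-q$. By Lemma \ref{ultra}, the number $v_L(a,b)$ is independent of $b\in q$ and is at most $K$. Suppose it is smaller than $K$. Choose a pair disk $c\subset L$ with $v_c(a,b)>0$. Lemma \ref{ultra} for $L$ and $c$ again puts $q\cup\{a\}$ in one $c$-cluster. Hence $v_L(a,b)=K$. By Lemma \ref{ultra}, it follows that $v_L\ge K$ throughout $Q$.
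\end{proof}

A set \emph{separates} a pair if it contains exactly one of its members. Lemmas \ref{average} and \ref{size}(1) give two formulas. First, let $P$ be invariant under the block group of $B$, with each pair in $P$ separated by a large $B$-cluster. Then
\begin{equation}\label{oneblock}
\bar v_L=\sum_{l\in L-B}\bar v_{Bl}\qquad(L\supset B).
\end{equation}
Second, let $c,c'$ be disjoint pair disks. Let $P$ be invariant under their block group, with each pair separated both by a large $c$-cluster and by a large $c'$-cluster. The only term that survives in Lemma \ref{average} is $\bar v_{cc'}$. Comparing $L$ with the disk of all marked points gives
\begin{equation}\label{twoblocks}
\bar v_L=\omega\qquad(L\supset c\cup c').
\end{equation}

Let $D(c)$ be the set of large clusters of a pair disk $c$. For disjoint $c$ and $c'$, a member of $D(c)$ and a member of $D(c')$ are equal or disjoint, by Lemma \ref{size}(1).

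Fix an $H$-orbit $\cO$ of pairs of indices with $D(c)\neq\emptyset$. We regard $\cO$ as a graph without isolated vertices, and call both its pairs and the corresponding pair disks \emph{edges}. An index $l\notin c$ is \emph{free} for the edge $c$ if some edge avoids both $c$ and $l$. An index is \emph{exceptional} if $\cO$ has exactly five vertices and it is one of them.

\begin{lem}\label{graph}
A non-exceptional index $l$ is free for every edge not containing it. Any two such edges are joined by a chain of edges avoiding $l$, in which consecutive edges are disjoint.
\end{lem}

\begin{proof}
The vertices of $\cO$ form one or two orbits. If there are five, then $\cO$ is a pentagon or a complete graph, $l$ is not a vertex, and the claims are clear. Otherwise there are at least six, and each lies on at most a third of the edges. So an edge and one further index cannot meet all edges. This proves the first claim.

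If the second fails, the edges avoiding $l$ split into two nonempty families, with every edge of one meeting every edge of the other. By the first claim, each family contains two disjoint edges. Hence both families lie on the same four vertices, each of which has degree at least two. Any further vertex other than $l$ has degree one. This contradicts the transitivity of $H$ on edges.
\end{proof}

If $\cO$ has five vertices, we label them $1,\dots,5$ so that $12,23,34,45,51$ are edges and some element of $H$ acts by $i\mapsto i+1$ modulo $5$. The only index outside $12$ that can fail to be free for it is $4$.

\subsection{The large cluster of an edge is unique}
Collapse an edge $c$ to a point $t$. The limits $z_d$ for $d\in D(c)$ form a configuration $E_c$, which varies with $t$ and the $x_l$ for $l\notin c$. Say that $E_c$ \emph{depends on} $x_l$ if one of its ratios does.

\begin{lem}\label{star}
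The configuration $E_c$ depends on at most two of the $x_l$.
\end{lem}

\begin{proof}
Suppose it depends on three. Let $\rho$ be its monodromy modulo affine transformations, defined on the subgroup $\PB_{n-1}\subset G$ obtained by doubling the strand $t$. In this proof, disks and point-pushing subgroups refer to $\PB_{n-1}$. If a disk $L$ omits $t$, the points of $E_c$ stay distinct when $L$ is collapsed, by Lemma \ref{size}(1). So $\rho(G_L)$ is a group of rotations of the limit configuration, and is abelian.

By Theorem \ref{DW}, if $E_c$ depends on $x_l$, then the centralizer of $\rho(N_l)$ in the image of $\rho$ is finite. These centralizers are normal, so they generate a finite normal subgroup $C$.

Let $F$ be a disk with marked points $t,x_i,x_j$, and let $x_l$ lie outside it. We claim that the commutator subgroup $\rho(G_F)'$ centralizes $\rho(N_l)$. We may place $t,x_i,x_j,x_l$ and then the remaining points in this order on a line, with $F$ round. Write $T_{pq}$ and $T'_{pq}$ for the twists about arcs passing above and below the line. Modulo its center, $G_F$ is generated by $T_{ij}$ together with either $T_{ti}$ or $T'_{tj}$. Now $T_{jl}$ commutes with $T_{ti}$, and $T_{il}$ commutes with $T'_{tj}$. The images of $T_{jl}$ and $T_{il}$ also commute with $\rho(T_{ij})$, by the first paragraph. Hence both centralize $\rho(G_F)'$. A product of $T_{tl},T_{il},T_{jl}$ pushes $x_l$ around $F$ and commutes with $G_F$. So $\rho(T_{tl})$ centralizes $\rho(G_F)'$ too. The remaining generators $T_{lp}$ of $N_l$ are supported away from $F$. This proves the claim.

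For each $F$ we can choose $l$ so that $E_c$ depends on $x_l$. Thus the group of every disk with three marked points has abelian image modulo $C$. Any two of the above generators of $N_l$ are supported in one such disk. So every $\rho(N_l)$ is abelian modulo $C$, contradicting Theorem \ref{DW}.
\end{proof}

\begin{prop}\label{unique}
Each edge has exactly one large cluster.
\end{prop}

\begin{proof}
Suppose that $|D(c)|\ge2$ for one edge, and hence for all. Let $\Sigma(c)$ be the set of $l\notin c$ such that $v_{M_l}$ is not identically $\omega$ on the pairs taken from distinct members of $D(c)$. Let $\alpha_l\ge0$ be the average of $v_{cl}$ over these pairs. By \eqref{oneblock}, we have $\sum\alpha_l=\omega$, and the average of $v_{M_l}$ is $\omega-\alpha_l$. Thus $\alpha_l=0$ outside $\Sigma(c)$, and $\Sigma(c)$ is nonempty.

\para{Step 1: comparing disjoint edges}
Let $c,c'\subset M_l$ be disjoint edges, and suppose that all members of $D(c)$ lie in one $M_l$-cluster $Q$. We claim that $Q$ has depth $\omega$ and contains all members of $D(c')$.

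By Lemma \ref{size}(2), its depth is $K=\omega-\alpha_l\le\omega$. Let $P$ be the union of the sets $d\times d'$ with $d\in D(c)$, $d'\in D(c')$ and $d\ne d'$. Every $d'$ occurs, since $|D(c)|\ge2$. On $P$, the function $v_{M_l}$ takes only the values $0$ and $K$, and its average is $\omega$ by \eqref{twoblocks}. So it is identically $K=\omega$, as claimed.

By Lemma \ref{size}(2), the index $l$ then lies in neither $\Sigma(c)$ nor $\Sigma(c')$. The hypothesis of this step holds whenever $l\notin\Sigma(c)$. Therefore
\begin{equation}\label{consistent}
l\in\Sigma(c)\iff l\in\Sigma(c')\qquad\text{for disjoint edges $c,c'$ avoiding $l$.}
\end{equation}

\para{Step 2: bounding $\Sigma(c)$}
If $\Sigma(c)$ contains two free indices, then it contains nothing else. To see this, suppose that $l\in\Sigma(c)$ and that $E_c$ does not depend on $x_l$. Its ratios then have order zero at $x_l=t$ and at $x_l=\infty$. So $v_{cl}$ and $v_{M_l}$ are constant on the pairs under consideration, with values $\alpha_l$ and $\omega-\alpha_l$. Hence $\alpha_l>0$, and all members of $D(c)$ lie in one $cl$-cluster. They then lie in one $M_j$-cluster for each $j\notin c\cup\{l\}$. By Step 1, no free index other than $l$ belongs to $\Sigma(c)$, a contradiction. Thus $E_c$ depends on $x_l$ for every $l\in\Sigma(c)$, and Lemma \ref{star} applies.

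\para{Step 3: non-exceptional indices}
Suppose that $l\in\Sigma(c)$ is not exceptional. By \eqref{consistent} and Lemma \ref{graph}, it lies in $\Sigma(c')$ for every edge $c'$ avoiding it. By symmetry, $\Sigma(c)$ contains all of the orbit $Hl$ outside $c$. This gives at least three free indices, contrary to Step 2. So $\cO$ has five vertices, and these contain every $\Sigma(c)$.

\para{Step 4: five vertices}
Rotate the labels so that either $\theta(T_{45})=1$, or $\theta(T_c)\ne1$ for all five sides $c$. By \eqref{consistent} and symmetry,
\[
5\in\Sigma(12)\iff5\in\Sigma(34)\iff3\in\Sigma(12).
\]
Step 2 now leaves two possibilities:
\[
\Sigma(12)=\{4\},\ \Sigma(23)=\{5\},\qquad\text{or}\qquad \Sigma(12)=\{3,5\},\ \Sigma(23)=\{4,1\}.
\]
Let $B$ be a disk with indices $1,2,3$ containing $c_1=12$ and $c_2=23$. In either case $\Sigma(c_i)$ has exactly one index $j_i$ outside $B$, and $\{j_1,j_2\}=\{4,5\}$.

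Let $P_i$ be the set of $B$-clusters containing members of $D(c_i)$. It is invariant under the block group of $B$. Moreover $|P_i|\ge2$. Otherwise all members of $D(c_i)$ would lie in one $M_{j_i}$-cluster. In the first case this contradicts $\alpha_{j_i}=\omega$. In the second it contradicts Step 1, since $j_i$ is free for $c_i$.

Collapse $B$ to a point $t$. Consider an invariant set of large $B$-clusters, and suppose that $v_{M_l}=\omega$ between any two of them. Then $v_{Bl}=0$ between any two, by \eqref{oneblock}. Together with Lemma \ref{size}(1), this shows that their differences, as algebraic functions of $x_l$, have no finite zeros or poles. At infinity they grow with exponent $\omega-v_{M_l}=0$. So they are independent of $x_l$.

This observation applies to $P_i$ for every $l\neq j_i$ outside $B$. By homogeneity and translation invariance,
\begin{equation}\label{polygon}
z_q-z_{q'}=\gamma_{qq'}(x_{j_i}-t)^\omega\qquad(q,q'\in P_i)
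\end{equation}
for constants $\gamma_{qq'}$. It also applies to $P_1\cup P_2$ for every $l\notin\{1,\dots,5\}$. Indeed, Step 1 with the edge $45$ puts all of these clusters in one $M_l$-cluster of depth $\omega$. So the ratios of $P_1\cup P_2$ are algebraic functions of
\[
w=(x_4-t)/(x_5-t)
\]
alone. No two of these clusters meet at any $w\in\C^*$ on any branch; at $w=1$ this is Lemma \ref{size}(1).

Suppose that $\theta(T_{45})=1$. By \eqref{rotation}, the twist $T_{45}$ preserves each $45$-cluster. It therefore preserves each large $B$-cluster, which is a union of $45$-clusters. The ratios are thus unbranched at $w=1$. They are holomorphic on the universal cover of $\C^*$ and omit $0$ and $1$, so they are constant. This contradicts \eqref{polygon}.

Otherwise, $T_{c_i}$ preserves $P_i$ and acts on it by a nontrivial rotation about $0$, by \eqref{rotation}. Hence $\sum_{q\in P_i}z_q=0$, and \eqref{polygon} gives $z_q=\gamma_q(x_{j_i}-t)^\omega$. Choose $q\in P_1$ and $p\in P_2$ with $\gamma_q\gamma_p\ne0$. Then $z_q/z_p$ is a nonzero multiple of $w^{\pm\omega}$. So $q\ne p$, and yet some branch of this quotient takes the value $1$ on $\C^*$. This is the final contradiction.
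\end{proof}

\subsection{The depth of the large cluster}
Write $d(c)$ for the large cluster of an edge $c$. Every element of $G$ preserving $c$ preserves $d(c)$.

\begin{prop}\label{depth}
Let $c$ be an edge.
\begin{enumerate}
\item If $c'$ is an edge disjoint from $c$, then $d(c)\cap d(c')=\emptyset$.
\item For $B\supset c$, the $B$-cluster containing $d(c)$ has depth at least $\omega$. Equality holds if it is larger than $d(c)$.
\item The degree $\omega$ is a positive integer.
\end{enumerate}
\end{prop}

\begin{proof}
Put $d=d(c)$. We first show that the $M_l$-cluster containing $d$ has depth at least $\omega$ for each $l\notin c$, and exactly $\omega$ once (1) is known for all edges.

If $l$ is free, choose an edge $c'\subset M_l$ disjoint from $c$, and put $d'=d(c')$. If $d\ne d'$, then $v_{M_l}$ is constant on $d\times d'$ by Lemma \ref{ultra}, and equals $\omega$ by \eqref{twoblocks}. So $d$ and $d'$ lie in one cluster, of depth $\omega$. If $d=d'$, apply \eqref{twoblocks} to $d\times(Y-d)$. Lemma \ref{size}(2) then gives depth at least $\omega$.

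If $l$ is not free, we may take $c=12$ and $l=4$ in a pentagon. As $4$ is free for $23$, it suffices to show that $d(12)$ and $d(23)$ lie in one $M_4$-cluster. Suppose not. We have just seen that $d(23)$ and $d(51)$ do, so $d(51)$ and $d(12)$ do not. By symmetry, $d(12)$ and $d(23)$ lie in different $M_5$-clusters as well. Let $B$ be the disk $123$. The $B$-clusters containing them are distinct, and each is invariant under the block group of $B$. Applying \eqref{oneblock} to their product gives $\omega\le\bar v_{M_4}+\bar v_{M_5}=0$, which is false.

Now let $B\supset c$ be arbitrary, and let $P$ be an orbit of its block group, so that $v_B$ is constant on $P$. With $j,l$ ranging over the indices outside $B$, Lemma \ref{average} gives
\[
\omega-\bar v_B=\sum_l(\bar v_{Bl}-\bar v_B)+\sum_{j<l}\bar v_{jl},\qquad
\omega-\bar v_{M_l}=\bar v_{Bl}-\bar v_B+\sum_{j\ne l}\bar v_{jl}.
\]
Hence
\begin{equation}\label{key}
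\bar v_B-\omega=\sum_l(\bar v_{M_l}-\omega)+\sum_{j<l}\bar v_{jl}.
\end{equation}
For pairs in $d$, all terms on the right are nonnegative. This proves the inequality in (2).

If (1) fails, then $d=d(c')$. Let $K$ and $K'$ be its depths for $c$ and $c'$. Formula \eqref{key} with $B=c$ gives $K\ge\omega+K'$. Likewise $K'\ge\omega+K$, which is absurd. This proves (1).

For the equality in (2), take the orbit of a pair $(a,b)$ in the $B$-cluster with $a\notin d$ and $b\in d$. By Lemma \ref{size} and the first part of the proof, every term on the right of \eqref{key} vanishes.

For (3), let $c'$ be an edge disjoint from $c$, and put $d'=d(c')$. Let $L$ be a disk disjoint from one of $c,c'$ and compatible with the other. When $c$, $c'$ and $L$ are collapsed, $z_d\ne z_{d'}$ by Lemma \ref{size}(1). Since $T_L$ preserves $d$ and $d'$, equation \eqref{rotation} gives $\theta(T_L)=1$. This applies to $c$, to a disk containing exactly the marked points outside $c$, and to $cl$ for each free $l$. In a pentagon it shows that $\theta$ is trivial on the twists about all sides and consecutive triples. It is then trivial on the twists about diagonals, and hence on $T_{cl}$ for the remaining index too. By the lantern relation, $\theta$ is trivial on the full twist. The full twist preserves $d$ and $d'$, and continuation along it multiplies $z_d-z_{d'}$ by $e^{2\pi i\omega}$. By \eqref{character}, we get $\omega\in\Z$.
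\end{proof}

\subsection{The large cluster has two points}
We first use the Milnor--Wood inequality to bound the growth of a cluster.

\begin{lem}\label{triple}
Let $B$ have three marked points, and let $q$ be a $B$-cluster of depth $K\ge1$. Then $|q|\le2s-1$.
\end{lem}

\begin{proof}
Fix $a\in q$. The set $R=\{b\in q-\{a\}:v_B(a,b)=K\}$ is nonempty by Lemma \ref{ultra}. Put $u=|q|-|R|\ge1$, and fix $b_0\in R$. As $B$ is collapsed, the functions
\[
w_b=\frac{z_{b_0}-z_a}{z_b-z_a}\qquad(b\in R)
\]
converge to functions of the shape of the triple inside $B$, the other variables being held fixed. They are defined on a finite cover of $\C-\{0,1\}$ and are nowhere zero. Any two are identical or nowhere equal, by \eqref{monomial}. We apply Lemma \ref{MW} to the distinct ones.

Choose pair disks $c_1,c_2,c_3\subset B$, one for each pair of indices. The punctures of the cover correspond to the disks $gc_i$ with $g\in G_B$. At such a puncture, $-\ord w_b$ is the ramification index times $v_{gc_i}(a,b)-v_{gc_i}(a,b_0)$. Write $\langle\cdot\rangle$ for the average over $g$, taken in the finite image of $G_B$ in the permutations of $Y$. Lemma \ref{average} gives $\sum_i\langle v_{gc_i}(a,b)\rangle=K$ for each $b\in R$. So Lemma \ref{MW}, divided by the degree of the cover, reads
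\[
\sum_i\Big\langle\max_{b\in R}v_{gc_i}(a,b)\Big\rangle\le K+1.
\]
If the $gc_i$-cluster of $a$ meets $R$, then it contains $q-R$ by Lemma \ref{ultra}. It therefore has at most $s-u$ elements in $R$. Summing over $b\in R$ gives $K|R|\le(s-u)(K+1)$. Thus $|R|\le2(s-u)$ and $|q|\le2s-u$.
\end{proof}

\begin{prop}\label{two}
We have $\omega=1$ and $s=2$. For an edge $c$ with indices $i,j$, the set $d(c)=\{a,b\}$ is $G$-invariant, and $z_a-z_b$ is a constant multiple of $x_i-x_j$.
\end{prop}

\begin{proof}
Say $c=12$. Choose an edge $c'$ disjoint from $c$, and put $d=d(c)$ and $d'=d(c')$. Draw a triangle with vertices $x_1,x_2,c'$ and no marked point inside, one side of which is the arc defining $c$. Let $L$ be a neighborhood of the triangle. Let $B_i\subset L$ be a neighborhood of $c'$ together with the side joining it to $x_i$. Write the $L$-cluster and the $B_i$-cluster containing $d'$ as $d'\sqcup Z$ and $d'\sqcup Z_i$.

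\para{Step 1: finding clusters that cross}
The set $Z$ contains $Z_1$ and $Z_2$, and it contains $d$ by \eqref{twoblocks}. Apply Lemma \ref{average} in $L$ to $Z\times d'$, with blocks $1,2,c'$. Lemma \ref{size} and Proposition \ref{depth}(2) give
\[
|Z|=|Z_1|+|Z_2|.
\]
Since $\omega\ge1$, Lemma \ref{triple} gives $|Z_i|\le s-1$. If neither $Z_i$ met $d$, we would have $|Z|\le2(|Z|-s)$, contradicting $|Z|\le2s-2$. So we may assume that $Z_1$ meets $d$. It is too small to contain $d$.

\para{Step 2: applying the Schwarz lemma}
Take any $a\in d\cap Z_1$, any $b\in d-Z_1$, and any $e\in d'\cup(Z_1-d)$. On $(a,e)$ and $(b,e)$ we have $v_L=\omega$ and $v_{c'}=0$, by Lemma \ref{size}. The same holds on $(a,b)$, by Lemma \ref{ultra} for $B_1$. Collapse $c'$ to a point $t$, and then collapse $L$. The ratio
\[
u_e=\frac{z_a-z_e}{z_b-z_e}
\]
converges to an algebraic function of $\lambda=(x_1-t)/(x_2-t)$, which is unbranched over $\C-\{0,1\}$ and omits $0,1,\infty$ there. The two ends of the interval $0<\lambda<1$ correspond to $B_1$ and $c$. By Proposition \ref{depth}, the function $u_e$ vanishes to order at least $\omega$ at $0$, and so does $1-u_e$ at $1$. Lemma \ref{schwarz} gives $u_e=\lambda$ and $\omega=1$.

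If there were an element $e'\in Z_1-d$, then for $e\in d'$ we would have $v_L(e,e')=\omega$ and $v_{c'}(e,e')=0$. This would force $u_e\ne u_{e'}$. So $Z_1\subset d$. For $e\in d'$, the pole of $u_e$ at $\lambda=\infty$ gives $v_{B_2}(b,e)>v_{B_2}(a,e)$. Both numbers lie in $\{0,1\}$, so $b\in Z_2$ and $a\notin Z_2$. In particular $Z_2$ meets $d$, and the same argument gives $Z_2\subset d$. We conclude that
\[
d=Z_1\sqcup Z_2=Z.
\]

\para{Step 3: invariance}
Let $l\notin c\cup c'$. Join $x_l$ to $x_1$ and $x_2$ so as to form an empty triangle on the other side of $c$. The twist $T_{1l}$ preserves $B_2$ and $c'$, and hence $Z_2$. Likewise $T_{2l}$ preserves $Z_1$. One of their two products, say $T_{1l}T_{2l}$, pushes $x_l$ around $c$ and so preserves $d$. Then
\[
T_{1l}Z_1=T_{1l}T_{2l}Z_1\subset d.
\]
Thus $T_{1l}$ preserves $d$, and so does $T_{2l}$. The other generators of $N_l$ can be chosen with support away from $c$. Hence $N_l$ preserves $d$.

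By varying $c'$, we obtain this for every $l$ that is free for $c$. The group in $L$ with blocks $1,2,c'$ also preserves $d$, because it preserves $Z$. These subgroups generate $G$: after forgetting the free indices, there remain only $1$, $2$, and at most one index of $c'$. So $d$ is $G$-invariant.

Apply Lemma \ref{average} to all pairs in $d$, with one-point blocks. It gives $\sum_{i<j}\bar v_{ij}=1$, while $v_c\ge1$ on $d$. Therefore $v=1$ on $d$ for every pair disk with indices $1,2$, and $v=0$ on $d$ for every other pair disk. By \eqref{detect}, no two elements of $d$ share a $B_i$-cluster. So $|Z_1|=|Z_2|=1$ and $s=2$. Finally, for $d=\{a,b\}$, the algebraic function $(z_a-z_b)/(x_1-x_2)$ has no poles and is homogeneous of degree zero. It is therefore constant.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $s=2$, every cluster of a pair disk with more than one element is large. Propositions \ref{unique} and \ref{two} hold for every choice of $\cO$. So each pair of indices has at most one such cluster, which is independent of the disk. Since $\omega>0$, equation \eqref{detect} shows that every pair $\{a,b\}\subset Y$ occurs. Thus
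\[
z_a-z_b=\gamma_{ab}(x_i-x_j),\qquad\gamma_{ab}\in\C^*,
\]
and distinct pairs $\{a,b\}$ are assigned distinct pairs $\{i,j\}$.

The three differences formed from three elements of $Y$ are linearly dependent, so their pairs of indices form a triangle. Fix $a\in Y$. The pairs assigned to the sets $\{a,b\}$ then meet pairwise. No three of them form a triangle, because the third side of the triangle determined by $\{a,b\}$ and $\{a,e\}$ is already assigned to $\{b,e\}$. So they have a common index $i(a)$, and
\[
z_b-z_a=\gamma_b(x_{i(b)}-x_{i(a)}).
\]
As $z_b-z_e$ does not involve $x_{i(a)}$, all $\gamma_b$ agree.

Hence $h(x)$ is the image of $\{x_i:i\in I\}$, where $I=i(Y)$, under an affine map $A(x)$ that is holomorphic on the universal cover. The set $I$ is the union of the pairs of indices that have a large cluster, so it is $H$-invariant. A general configuration of at least three points has no affine symmetries. Thus $A(x)$ is determined by the sets $\{x_i:i\in I\}$ and $h(x)$ for general $x$. It follows that $A$ descends to $\PConf_n(\C)$, and that it is $H$-invariant if $h$ is. \qed

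\section{Groups with a small orbit: Theorem \ref{sharp}}

Classical constructions show that the hypothesis of Theorem \ref{main} is necessary.

\begin{thm}\label{sharp}
Let $n\ge3$, and suppose that $H\le S_n$ has an orbit with at most four elements. Then for some $m$ there is a holomorphic map $\PConf_n(\C)/H\to\Conf_m(\C)$ that is neither isotrivial nor an affine twist of a forgetful map.
\end{thm}

\begin{proof}
Let the orbit be $\{1,\dots,k\}$. Each map below is invariant under $S_k\times S_{n-k}$, which contains $H$.

\para{Case 1: $k=1$}
Take the $2(n-1)$ points $\pm\sqrt{x_i-x_1}$ for $i\ge2$, as in the basic root maps of \cite{CS}. As $x_2\to x_1$, two points collide while the others do not, so the map is not isotrivial. The group $\PB_n$ permutes the points nontrivially, which does not happen for a twisted forgetful map.

\para{Case 2: $k=2$}
Put $\mu=(x_1+x_2)/2$ and $\delta=(x_1-x_2)/2$. Take the preimage of $\{x_3,\dots,x_n\}$ under the rescaled Chebyshev polynomial
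\[
y\mapsto\mu+4\delta^{-2}y^3-3y.
\]
Its critical values are $x_1$ and $x_2$, so the preimage has $3(n-2)$ points. As $x_3\to x_1$ exactly two points collide, and moving $x_3$ around $x_1$ exchanges them. We conclude as in Case 1.

\para{Case 3: $k=3$}
Let $f(y)=(y-x_1)(y-x_2)(y-x_3)$, and take the roots of $2ff''-(f')^2$. These are the four distinct $y$-coordinates of the points of order three on the elliptic curve $w^2=f(y)$; see \cite{HS}. For $f=y^3+py+q$, the quartic is $3y^4+6py^2+12qy-p^2$. The affine class of its roots determines $p^3/q^2$, so the map is not isotrivial. It is not a twisted forgetful map, since it produces four points from three coordinates.

\para{Case 4: $k=4$}
Take Ferrari's resolvent
\[
\{x_1x_2+x_3x_4,\ x_1x_3+x_2x_4,\ x_1x_4+x_2x_3\}.
\]
The differences of these points have the form $(x_i-x_j)(x_p-x_q)$, so the points are distinct and their ratios are cross-ratios of $x_1,\dots,x_4$. Their affine class thus depends on four coordinates, whereas that of a forgetful map to $\Conf_3(\C)$ depends on three.
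\end{proof}

\begin{thebibliography}{DHMS}

\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972), 543--560.

\bibitem[CKM]{CKM} L. Chen, K. Kordek, and D. Margalit, \emph{Homomorphisms between braid groups}, arXiv:1910.00712.

\bibitem[CS]{CS} L. Chen and N. Salter, \emph{Holomorphic maps between configuration spaces of Riemann surfaces}, arXiv:2301.08333.

\bibitem[DW]{DW} G. Daskalopoulos and R. Wentworth, \emph{Harmonic maps and Teichm\"uller theory}, Handbook of Teichm\"uller Theory, Vol. I, Eur. Math. Soc., 2007, 33--109.

\bibitem[DHMS]{DHMS} R. De Pool, P. Huxford, D. Minahan, and J. Schillewaert, \emph{Rigidity of maps between configuration spaces}, arXiv:2607.05826.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

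\bibitem[HS]{HS} P. Huxford and J. Schillewaert, \emph{Braid groups, elliptic curves, and resolving the quartic}, arXiv:2309.12999.

\bibitem[IK]{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata \textbf{187} (2017), 17--67.

\bibitem[Iv]{Iv} N. V. Ivanov, \emph{Subgroups of Teichm\"uller Modular Groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Lin]{Lin} V. Lin, \emph{Configuration spaces of $\C$ and $\mathbb{CP}^1$: some analytic properties}, arXiv:math/0403120.

\bibitem[Mal]{Mal} A. V. Malyutin, \emph{Twist number of (closed) braids}, St. Petersburg Math. J. \textbf{16} (2005), 791--813.

\end{thebibliography}
\end{document}
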